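# Approximation of functional integrals for arbitrary one-step processes with an optimal number of modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Doi–Peliti functional integral of a one-step process with arbitrary birth and death rates. On $N$ states and a time window $[t_0,T]$, we approximate it by an explicit sum of $O\big(\log(2T/t_0)\sqrt{\ell(N+\ell)}\big)$ modes, where $\ell$ is essentially $\log(N/\varepsilon)$. The error, summed over all states, is at most $\varepsilon$. The exponents, the weights and the error bound do not depend on the rates. For small $\varepsilon$, no rate-independent set of time factors does better by more than a constant factor. For the Yule process with initial population $N_0$, the eigenfunction expansion needs at least of order $N_0$ terms, whereas the best possible number is of order $\sqrt{N_0\log(1/\varepsilon)}$, and our scheme attains it.

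**Keywords:** master equation, operator approach, functional integrals, birth–death processes, resolvent estimates

## 1. Introduction

Functional integrals give a common language to quantum theory and to the statistical physics of reacting particles. For particle systems, the operator approach (Doi, 1976; Peliti, 1985) turns the master equation into an evolution equation in Fock space, whose kernel is a functional integral. Such integrals are rarely known in closed form, so approximations with a controlled error are needed.

Ayryan et al. (2025) proposed to expand the integral in eigenfunctions of the associated Hamiltonian. They considered the rates
$$\lambda_n=\mu_1(n+N_0),\qquad \nu_n=\mu_2 n, \tag{1}$$
and for $\mu_2=0$ obtained approximations to the probabilities $p_0(t)$ and $p_1(t)$. Their work leaves open the treatment of deaths, nonlinear rates and highly populated states, and it gives no error bound.

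Several methods are available for general rates. Karlin and McGregor (1957) gave an exact spectral representation. Crawford and Suchard (2012) invert a continued fraction for the Laplace transform along a vertical line. They bound the discretization error and sum the remaining infinite series by an acceleration method. Deniskin and Poloni (2025) bound the error of finite inversion formulas through rational approximation on a domain that depends on the generator.

Hyperbolic contours give short sums when a sectorial resolvent bound is known (López-Fernández and Palencia, 2004; Weideman and Trefethen, 2007). Master equations, however, have large pseudospectra, which led MacNamara et al. (2017) to use wider and adaptive contours. Rational approximations on a half-line (e.g., Güttel and Shao, 2026) control symmetric matrices. Transferring them to probabilities costs the condition number of the symmetrization, which can be arbitrarily large and is infinite for a pure birth process. We know of no earlier bound on the number of modes that is uniform in the rates and of order $\sqrt N$, nor of a matching lower bound.

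Here we prove both. The main step is a resolvent estimate showing that every one-step process on $N$ states is sectorial with an angle of order $N^{-1/2}$. The quadrature that we then apply is the classical hyperbolic one, with parameters fitted to this angle.

The paper is arranged as follows. Sec. 2 defines the model and the integral. Sec. 3 examines the eigenfunction expansion for $\mu_2=0$. Sec. 4 derives the approximation scheme (Theorem 1) and extends it to systems with detailed balance. Sec. 5 proves optimality (Theorem 2), and Sec. 6 concludes.

## 2. Functional integral representation of the master equation

Let $\lambda_n,\nu_n\ge0$ be arbitrary rates on $n=0,1,\dots$, with $\nu_0=0$. The master equation
$$\dot p_n=\lambda_{n-1}p_{n-1}+\nu_{n+1}p_{n+1}-(\lambda_n+\nu_n)p_n,\qquad p_{-1}=0,$$
corresponds to the Liouville operator
$$L|n\rangle=\lambda_n|n+1\rangle+\nu_n|n-1\rangle-(\lambda_n+\nu_n)|n\rangle .$$
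With $\mathcal L$ the normal ordered symbol of $L$, the kernel of the evolution operator is
$$
\mathrm U_t(\zeta,\xi)=\int[\mathrm D\psi][\mathrm D\psi']\,
e^{-\int_0^t[i\psi'\dot\psi-\mathcal L(i\psi',\psi)]\,ds+\zeta\psi(t)}
=\sum_{n,m}p_{nm}(t)\,\frac{\zeta^n\xi^m}{m!}. \tag{2}
$$
Here $\psi(0)=\xi$, and $p_{nm}(t)$ is the probability of going from $m$ to $n$ in time $t$.

The integral stands for a Trotter product, which we interpret as follows. Let $L_N$ be the block of $L$ on the states $0,\dots,N-1$. Its Trotter product converges to $P(t)=e^{tL_N}$, the transition matrix of the process killed on reaching $N$. As $N\to\infty$, the entries $P_{nm}(t)$ increase to the minimal solution $p_{nm}(t)$ of the master equation.

We measure errors in the norm $\|X\|=\max_m\sum_n|X_{nm}|$. An error $\varepsilon$ in this norm changes a kernel of the form (2) by at most $\varepsilon e^{|\xi|}$ for $|\zeta|\le1$.

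For $t\le T$, the cutoff error $\sum_n|p_{nm}(t)-P_{nm}(t)|$ is at most the probability $\eta$ of reaching $N$ from $m$ by time $T$. Suppose that the process $n(t)$ starts at $0$ and that $\lambda_n\le\lambda_0+bn$ with $b\ge0$. The death rates remain arbitrary. Put
$$\Omega=\lambda_0T,\qquad \kappa=\tfrac12e^{-bT},\qquad Z(t)=\big(1-\tfrac12e^{-bt}\big)^{-1}.$$
Then $e^\kappa\le Z\le2$ on $[0,T]$, and $\dot Z/Z=-b(Z-1)$. The relative drift of $Z(t)^{n(t)}e^{-\lambda_0t}$ is
$$-bn(Z-1)-\lambda_0+\lambda_n(Z-1)+\nu_n(Z^{-1}-1)\le\lambda_0(Z-2)\le0 .$$
Stopping this supermartingale at the level $N$, and then letting $N\to\infty$ with Fatou's lemma, gives
$$\eta\le e^{\Omega-\kappa N},\qquad \mathbb E\,e^{\kappa n(t)}\le e^{\Omega}\quad(t\le T). \tag{3}$$

## 3. Specific model $\mu_2=0$

For the rates (1) with $\mu_2=0$, started at $n=0$, the exact solution is
$$p_n(t)=\binom{N_0+n-1}{n}q^{N_0}(1-q)^n,\qquad q=e^{-\mu_1t}.$$
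The $k$-th term of the eigenfunction expansion is proportional to $e^{-\mu_1(N_0+k)t}$. Even with exact eigenfunctions, keeping the terms $k\le K$ therefore replaces $(1-q)^n$ by
$$S_K=\sum_{k=0}^K(-1)^k\binom nk q^k .$$
The sum is exact once $K\ge n$. This explains why two terms were enough for $p_0$ and $p_1$ in Ayryan et al. (2025).

The typical states behave differently. The numbers $\binom nkq^k$ are nondecreasing for $k\le(n+1)q/(1+q)$. If $K$ lies in this range, pairing consecutive terms shows that $S_K\ge1$ for even $K$ and $S_K\le0$ for odd $K$.

Now let $n$ be at least the mean $N_0(1-q)/q$, and assume $N_0(1-q)\ge\log2$. Then $(1-q)^n\le1/2$, and the range above contains every
$$K\le N_0\,\frac{1-q}{1+q}=N_0\tanh\frac{\mu_1t}{2}. \tag{4}$$
For such $K$, **every probability at or above the mean has a relative error of at least 100%**. By the central limit theorem, the total probability of these states tends to $1/2$ as $N_0\to\infty$. At a fixed time, the eigenfunction expansion thus needs a number of terms at least linear in the population.

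## 4. Approximation scheme for the functional integral

We replace the eigenfunctions by the columns of the resolvent $G(z)=(z-L_N)^{-1}$ at suitably chosen complex $z$. The $m$-th column satisfies the eigenvalue equation $L_Nv=zv$ at every state except the initial state $m$.

### Resolvent estimate

For a set $S$ of states, let $L^S$ be the corresponding principal submatrix of $L_N$, and put $G^S(z)=(z-L^S)^{-1}$. The principal minors of $z-L_N$ depend on the off-diagonal entries only through the products $\lambda_n\nu_{n+1}$. They are therefore unchanged if both entries of each pair are replaced by $\sqrt{\lambda_n\nu_{n+1}}$, which makes the matrix symmetric.

It follows that the eigenvalues $-E_j$ of $L^S$ are real. They are nonpositive by Gershgorin's theorem applied to the columns. A diagonal entry of the resolvent is a ratio of principal minors, so the spectral theorem gives
$$G^S_{mm}(z)=\sum_j\frac{w_j}{z+E_j},\qquad w_j\ge0,\quad E_j\ge0. \tag{5}$$

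Fix $0<\varphi<\pi/2$, and consider $z$ such that
$$s=s(z):=\operatorname{Re}z+|\operatorname{Im}z|\tan\varphi>0 .$$
For every $E\ge0$,
$$|z+E|\ge(\operatorname{Re}z+E)\cos\varphi+|\operatorname{Im}z|\sin\varphi=(s+E)\cos\varphi .$$
Hence (5) yields
$$|G^S_{mm}(z)|\le G^S_{mm}(s)/\cos\varphi. \tag{6}$$

The rows $n\ne m$ of the equation $(z-L^S)G^S=1$ give
$$G^S_{nm}=G^S_{mm}\sum_{j\in S\setminus\{m\}}G^{S\setminus\{m\}}_{nj}L_{jm}.$$
Iterating, we obtain a sum over self-avoiding paths $\gamma=(\gamma_0=m,\dots,\gamma_d=n)$:
$$G_{nm}(z)=\sum_\gamma\ \prod_{j=0}^{d-1}L_{\gamma_{j+1}\gamma_j}\prod_{j=0}^{d}G^{S_j}_{\gamma_j\gamma_j}(z), \tag{7}$$
where $S_j$ consists of all states except $\gamma_0,\dots,\gamma_{j-1}$. This identity is familiar from loop-erased random walks (Lawler and Limic, 2010). Related factorizations of first-passage laws appear in Keilson (1979) and Yamazato (1988).

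For a one-step process there is only one such path, and $d=|n-m|$. We apply (6) to each of the $d+1$ diagonal factors and then use (7) at the real point $s$. This gives
$$|G_{nm}(z)|\le(\cos\varphi)^{-|n-m|-1}\,G_{nm}(s). \tag{8}$$
The columns of $G(s)=\int_0^\infty e^{-st}P(t)\,dt$ are nonnegative and have sums at most $1/s$. Consequently
$$\|G(z)\|\le\frac{(\cos\varphi)^{-N}}{s(z)}. \tag{9}$$
The rates have disappeared from (9), and the numerator stays moderate for $\varphi$ of order $N^{-1/2}$.

### Quadrature

Given $N\ge1$, $0<t_0\le T$ and $0<\varepsilon<1$, define
$$r=\frac T{t_0},\qquad A=\log(42r),\qquad \ell=\log\frac{4A\sqrt{N+1}}{\varepsilon},\qquad \varphi=\sqrt{\frac{\ell}{N+\ell}},$$
$$R=\frac{\ell}{T\tan\varphi},\qquad h=\frac{\varphi}{2\ell},\qquad K=\lceil A/h\rceil=\Big\lceil2A\sqrt{\ell(N+\ell)}\,\Big\rceil. \tag{10}$$
Note that $A>3$, $\ell>1$ and $\varphi<1$. The hyperbola
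$$z(u)=R\,[\tan\varphi-\sin(\varphi/2-iu)],\qquad u\in\mathbb R,$$
runs upwards and has $(-\infty,0]$ on its left. Cauchy's formula gives, for $t>0$,
$$P(t)=\int_{-\infty}^\infty F(u)\,du,\qquad F(u)=\frac{z'(u)}{2\pi i}\,e^{tz(u)}G(z(u)).$$
The trapezoidal rule with step $h$ has the nodes and weights
$$z_k=R\,[\tan\varphi-\sin(\varphi/2-ikh)],\qquad c_k=\frac{hR}{2\pi}\cos(\varphi/2-ikh). \tag{11}$$

To estimate its error we bound $F$ in the strip $|\operatorname{Im}u|\le\varphi/4$. Replacing $u$ by $u+iy$ changes the angle $\varphi/2$ to $\beta=\varphi/2+y\in[\varphi/4,3\varphi/4]$. At this point,
$$\operatorname{Re}z=R(\tan\varphi-\sin\beta\cosh u),\qquad \operatorname{Im}z=R\cos\beta\sinh u,\qquad |z'|\le R\cosh u .$$
Since $|\sinh u|=\cosh u-e^{-|u|}$,
$$s\cos\varphi=R\big[\sin(\varphi-\beta)\cosh u+\sin\varphi\,(1-e^{-|u|}\cos\beta)\big]\ge R\sin(\varphi/4)\cosh u .$$
Thus $s>0$, the function $F$ is analytic in the strip, and $|z'|/s\le1/\sin(\varphi/4)$.

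For $0<\varphi\le1$ we have the elementary inequalities
$$\cos\varphi\ge e^{-\varphi^2},\qquad \frac{\sin(\varphi/4)}{\tan\varphi}\ge\frac17,\qquad 2\pi\sin\frac\varphi4\ge\frac{3\varphi}2 .$$
The first gives $(\cos\varphi)^{-N}\le e^\ell$. The second gives $t\operatorname{Re}z\le\ell-\ell\cosh u/(7r)$ for $t_0\le t\le T$. Combining these with (9), we find
$$\|F(u+iy)\|\le\frac2{3\varphi}\exp\Big(2\ell-\frac{\ell\cosh u}{7r}\Big). \tag{12}$$
For $|u|\ge A$ we have $\cosh u\ge21r(1+|u|-A)$, and hence
$$\|F(u+iy)\|\le\frac{2}{3\varphi}\,e^{-\ell}e^{-3\ell(|u|-A)}. \tag{13}$$
It follows that
$$\int_{-\infty}^\infty\|F(u+iy)\|\,du\le B:=\frac{2(2A+1)}{3\varphi}\,e^{2\ell}.$$

We use the following standard result (Trefethen and Weideman, 2014, Theorem 5.1). Suppose that a function is analytic for $|\operatorname{Im}u|<a$, tends to zero uniformly at infinity there, and has absolute integral at most $B$ on each horizontal line. Then the infinite trapezoidal sum with step $h$ differs from the integral by at most $2B/(e^{2\pi a/h}-1)$.

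We apply it to the scalar functions $\sum_n\chi_nF_{nm}(u)$ with $|\chi_n|\le1$, taking $a=\varphi/4$. Then $2\pi a/h=\pi\ell$, and $e^{\pi\ell}-1\ge e^{3\ell}$. The discretization error in our norm is therefore at most $4(2A+1)e^{-\ell}/(3\varphi)$. By (13), omitting the nodes $|k|>K$ adds at most $4e^{-\ell}/(9\varphi)$. The total error is at most
$$\frac{4A}{\varphi}\,e^{-\ell}\le4A\sqrt{N+1}\,e^{-\ell}=\varepsilon .$$

The cutoff can also be removed. By (8), the bound (9) holds for the partial sum over $|n-m|<N$ in a system with any larger number $M$ of states. The derivation above therefore applies to that partial sum with the same parameters. As $M\to\infty$, the entries $G_{nm}(s)$ increase to the Laplace transform $\hat p_{nm}(s)$ for $s>0$. By (8) they are locally bounded on $\mathbb C\setminus(-\infty,0]$. Vitali's theorem shows that they converge there to the analytic continuation of $\hat p_{nm}$. We have proved our main result.

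**Theorem 1.** *Let $K$, $z_k$ and $c_k$ be given by (10) and (11). For all rates $\lambda_n,\nu_n$ and all $t\in[t_0,T]$,*
$$\Big\|P(t)-\sum_{k=-K}^Kc_k\,e^{z_kt}\,G(z_k)\Big\|\le\varepsilon. \tag{14}$$
*Without any cutoff, and for every initial state $m$,*
$$\sum_{n:\,|n-m|<N}\Big|p_{nm}(t)-\sum_{k=-K}^Kc_k\,e^{z_kt}\,\hat p_{nm}(z_k)\Big|\le\varepsilon .$$

No eigenvalue problem has to be solved. For the initial state $m=0$, formula (7) becomes the usual continued fraction:
$$G_{n0}=g_0\prod_{j=1}^n\lambda_{j-1}g_j,\qquad g_j=\frac1{z+\lambda_j+\nu_j-\lambda_j\nu_{j+1}g_{j+1}},\qquad g_N=0 .$$
Each mode thus costs $O(N)$ operations. The terms $k$ and $-k$ are complex conjugates, and the same modes serve for the whole time window.

Write $\ell_0=\log(1/\varepsilon)$. Suppose that the process starts at $0$ and that $\lambda_n\le\lambda_0+bn$. By (3), the choice $N=\lceil(\Omega+\ell_0)/\kappa\rceil$ makes the error of the entire distribution at most $2\varepsilon$. For bounded $bT$ and $r$, and $e^{-\Omega}\le\varepsilon\le1/\Omega$, the number of modes is
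$$2K+1=O\big(\sqrt{\Omega\log(1/\varepsilon)}\big). \tag{15}$$
This covers the model (1) for every $\mu_2$, with $b=\mu_1$ and $\Omega=\mu_1N_0T$. It also covers logistic or any other nonlinear death rates, with the same constant.

### Systems with detailed balance

Let $L$ now be the generator of any finite chain satisfying $L_{nm}\rho_m=L_{mn}\rho_n$, where $\rho$ is a positive probability vector. Let $P(t)=e^{tL}$ and $G(z)=(z-L)^{-1}$. The principal submatrices of $L$ are similar to symmetric matrices, so (5)–(7) remain valid. Hence (9) and (14) hold with $N$ equal to the number of states.

A second bound is better when there are many species. A symmetric sub-Markov semigroup is analytic and contractive on $L^p(\rho)$ in the sector $|\arg\tau|\le\arccos|1-2/p|$ (Liskevich and Perelmuter, 1995). Take $1/p=\cos^2(\varphi/2)$, for which this angle is $\varphi$. The density of the initial state $m$ with respect to $\rho$ has $L^p$ norm $\rho_m^{1/p-1}$. Therefore, for $|\arg\tau|\le\varphi$,
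$$\sum_n\big|(e^{\tau L})_{nm}\big|\le\rho_m^{-\sin^2(\varphi/2)}\le(\cos\varphi)^{-\frac12\log(1/\rho_m)},$$
where we used $1-\cos\varphi\le-\log\cos\varphi$.

Now write $G(z)=\int e^{-z\tau}e^{\tau L}d\tau$ along the ray $\arg\tau=\mp\varphi$, with the upper sign for $\operatorname{Im}z\ge0$. On this ray $|e^{-z\tau}|=e^{-|\tau|s\cos\varphi}$. We conclude that (9), and hence (14), hold for the $m$-th column with
$$N=1+\big\lceil\tfrac12\log(1/\rho_m)\big\rceil .$$

As an example, take a detailed-balance reaction network, restricted to a finite set of states and started from the vacuum. If its equilibrium is the restriction of a product of Poisson laws with total mean $V$, then $\rho_0\ge e^{-V}$. So $O\big(A\sqrt{\ell(V+\ell)}\big)$ modes suffice, regardless of the number of species and of the stiffness of the reactions.

## 5. Optimality of the number of modes

We compare (14) with all approximations of the form
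$$\sum_{k=1}^Jf_k(t)\,v_k, \tag{16}$$
where the $f_k$ are arbitrary complex functions and the $v_k$ are arbitrary vectors. This includes eigenfunction expansions and all linear reduced models of dimension $J$. The initial state is $0$, errors are summed over $n$, and $\ell_0=\log(1/\varepsilon)$.

**Theorem 2.**

*(a) Consider a pure birth process with $0<\lambda_0\le\lambda_n\le\lambda_0+bn$, and let $e^{-\Omega}\le\varepsilon\le1/16$. If (16) approximates its distribution within $\varepsilon$ on $[T/2,T]$, then*
$$J\ge\tfrac1{34}\sqrt{\kappa\,\Omega\,\ell_0}.$$

*(b) Let $N\ge2$, $r\ge2$ and $\varepsilon\le(NA)^{-4}$. Suppose that one set $f_1,\dots,f_J$ approximates the column $P_{\cdot\,0}(t)$ within $\varepsilon$ on $[t_0,T]$ for all rates, with vectors $v_k$ that may depend on the rates. Then*
$$J\ge\tfrac1{60}\log r\,\sqrt{\ell_0(N+\ell_0)}.$$

Part (a) shows that (15) is optimal for the Yule process, even among expansions designed for that process alone. In the range of part (b) we have $\ell\le3\ell_0/2$ and $A\le7\log r$. There the count (10) is optimal, up to an absolute constant, simultaneously in $N$, $\varepsilon$ and $T/t_0$.

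Both proofs use a standard dimension count. Let $W$ be the span of the $f_k$, viewed as functions of a variable $y$ on an interval of length $D$. Fix $x\ge0$ and take $M=2\lfloor x\rfloor+1\ge x$ points of the interval with spacing $D/M$. The functions $e^{2\pi ijy/D}$, $|j|\le x$, are orthonormal for the uniform average over these points. Suppose that each is within $1/2$ of $W$ in the maximum norm on these points. Its orthogonal projection onto $W$ then has squared norm at least $3/4$. Taking the trace of the projection gives
$$J\ge\tfrac34M\ge\tfrac34x. \tag{17}$$

*Proof of (a).* For real $\omega$, the function
$$\chi_\omega(n)=\prod_{j<n}(1+i\omega/\lambda_j)$$
satisfies
$$\lambda_n[\chi_\omega(n+1)-\chi_\omega(n)]=i\omega\chi_\omega(n),\qquad |\chi_\omega(n)|\le e^{n\omega^2/(2\lambda_0^2)}.$$
Take $\omega=4\pi j/T$ with $|j|\le x:=\sqrt{\kappa\Omega\ell_0}/(8\pi)$. Then
$$\frac{\omega^2}{2\lambda_0^2}\le\frac{\kappa\ell_0}{8\Omega}\le\frac\kappa8 .$$
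On $[0,T]$, the local martingale $e^{-i\omega t}\chi_\omega(n(t))$ is dominated by $e^{\kappa n(T)}$, which is integrable by (3). Hence
$$\sum_n\chi_\omega(n)\,p_n(t)=e^{i\omega t}.$$

By (3), the states $n>4\Omega/\kappa$ contribute at most $e^{\Omega-7\Omega/2}\le\varepsilon$ to this sum. On the other states, $|\chi_\omega(n)|\le e^{\ell_0/2}=\varepsilon^{-1/2}$. Substituting (16) on those states shows that $e^{i\omega t}$ is within $\varepsilon+\sqrt\varepsilon<1/2$ of $W$ on $[T/2,T]$. Now (17), with $y=t$ and $D=T/2$, gives the claim. ∎

*Proof of (b).* Put $n=N-1$, and take a constant birth rate $\lambda$ with no deaths. Then $P_{n0}(t)=w(\lambda t)$, where $w(v)=v^ne^{-v}/n!$. By assumption, $w(\lambda t)$ is within $\varepsilon$ of $W$ for every $\lambda>0$. Moreover,
$$\int_0^\infty\lambda^{-i\omega}w(\lambda t)\,\frac{d\lambda}\lambda=\frac{\Gamma(n-i\omega)}{n!}\,t^{i\omega}.$$

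For $t\in[t_0,T]$, the ranges $\lambda<\varepsilon/T$ and $\lambda>1/(\varepsilon t_0)$ each contribute at most $\varepsilon$. The remaining range has logarithmic length $\log r+2\ell_0$. On any finite set of times the distance to $W$ is a continuous seminorm. The integral is therefore within
$$\varepsilon(2+\log r+2\ell_0)\le\varepsilon A(1+\ell_0)$$
of $W$ on such a set.

The product formula for the Gamma function gives
$$\frac{n!}{|\Gamma(n-i\omega)|}=n\prod_{k\ge n}\Big(1+\frac{\omega^2}{k^2}\Big)^{1/2}\le N\exp\Big(\min\Big\{\frac{\omega^2}n,\frac{\pi|\omega|}2\Big\}\Big).$$
The right side is at most $N\varepsilon^{-1/4}$ whenever
$$|\omega|\le\omega_*:=\max\Big\{\frac{\sqrt{n\ell_0}}2,\ \frac{\ell_0}{2\pi}\Big\}.$$
For these $\omega$, the distance of $t^{i\omega}$ from $W$ is at most
$$NA\,\varepsilon^{3/4}(1+\ell_0)\le\varepsilon^{1/2}(1+\ell_0)<\tfrac12,$$
because $NA\le\varepsilon^{-1/4}$ and $\ell_0>8$.

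We apply (17) with $y=\log t$, $D=\log r$ and $x=\omega_*\log r/(2\pi)$. Since $\ell_0(N+\ell_0)\le(8+4\pi^2)\omega_*^2\le49\omega_*^2$, the claim follows. ∎

## 6. Conclusion

We have approximated the functional integral of an arbitrary one-step process by an explicit sum of modes, with a proved error bound for all states at once. The exponents and weights do not depend on the rates, and the number of modes grows as the square root of the number of states, up to logarithms. For the pure birth model of Ayryan et al. (2025), this replaces the linear requirement (4) by the optimal order (15). The upper bound also holds for multi-species systems with detailed balance.

The constants have not been optimized, so the gain over $N$ modes appears only for large $N$. Optimality is proved for the ranges of $\varepsilon$ stated above. Our estimates assume exact arithmetic, and (12) allows cancellation of $O(\ell)$ digits in the sum. Time-dependent rates and multi-species systems without detailed balance are not covered.
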